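\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathcal P}
\newcommand{\Fm}{F^{\min}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sect}[1]{\bigskip\par{\bf #1.}\par\nopagebreak\bigskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\thispagestyle{empty}
\vfill
\begin{center}
{\Large Solution of the Form Factor Recursion in\\
Non-Simply-Laced Affine Toda Field Theories}
\vfill
{\bf Abstract}
\end{center}
\begin{quote}
Pillin reduced the form factor equations of the ADE affine Toda field
theories to a recursion for polynomials. We extend this reduction to the
non-simply-laced theories, whose masses float with the coupling, and we
solve the recursion for any number of particles of any species. The
solutions are equivariant Euler characteristics attached to a quiver with
potential. They satisfy the kinematical equation and all bound state
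equations, including those at higher order poles. The proof covers every
affine Toda theory with real coupling and yields a bosonic Fock space of
independent solutions.
\end{quote}
\vfill\eject}
\setcounter{page}{1}

\sect{1}

The matrix elements of local operators in a massive integrable theory obey a
closed system of functional and residue equations \cite{KW,SMIR}. For the
ADE affine Toda theories Pillin \cite{PIL}, building on \cite{OOTA1}, turned
this system into a recursion for polynomials and studied their degrees. He
did not solve the recursion. He conjectured that a similar reduction exists
in other diagonal scattering theories.

Solutions for all particle numbers are known for the sinh-Gordon model
\cite{KM}, the Bullough--Dodd model \cite{ACE} and the $A_r$ series
\cite{LUK,BK,AL}. Form factors with few particles were computed for $D_r$ in
\cite{BRA}. Lukyanov's method \cite{LUK} uses the currents of a deformed
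$W$-algebra. These algebras are related to the non-simply-laced S-matrices
as well \cite{FR}, but to get form factors one needs all fundamental currents
together with the poles and residues of their products. For the exceptional
algebras even the currents are hard to construct \cite{BP,ASS}. We know of no
solution for all particle numbers in any of the dual pairs of
non-simply-laced theories \cite{DGZ,CDS}.

In this paper we construct such solutions. The main result is Theorem 1 in
section 5. The argument also applies to $a_{2r}^{(2)}$ and to the ADE series.
The bootstrap S-matrices and their fusings are taken as input. We do not
prove that the solutions are complete, and we do not derive their
identification with operators of the Lagrangian theory.

The form of the solution is suggested by Nekrasov's expression for
simply-laced $qq$-characters as integrals over Nakajima's quiver varieties
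\cite{NEK}, and by its non-simply-laced analogue \cite{KP}. In place of those
smooth varieties we use the singular critical loci of the potential of
Hernandez and Leclerc \cite{HL,GLS}, which were studied in framed form in
\cite{VV,NEG}. The idea of reading pole orders from spaces of extensions comes
from work on R-matrices \cite{FUJ,FM}. The insertion which produces
descendants is modelled on \cite{FL,AL}.

\sect{2}

Each theory has a diagram with a set $I$ of $r$ nodes, one for each species
of particles. We write $a\sim b$ for neighbours and $\bar a$ for the conjugate
of $a$. For ADE this is the Dynkin diagram, all $d_a$ are $1$, and $H=h$ is
the Coxeter number. In the other theories $\bar a=a$, the diagram is a chain,
and the data are
\[
\begin{array}{llll}
\text{theory}&\text{diagram}&(d_1,\ldots,d_r)&(H,h)\\ \hline
(b_r^{(1)},a_{2r-1}^{(2)})&B_r&(2,\ldots,2,1)&(4r-2,2r)\\
(c_r^{(1)},d_{r+1}^{(2)})&C_r&(1,\ldots,1,2)&(2r+2,2r)\\
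(f_4^{(1)},e_6^{(2)})&F_4&(2,2,1,1)&(18,12)\\
(g_2^{(1)},d_4^{(3)})&G_2&(1,3)&(12,6)\\
a_{2r}^{(2)}&T_r&(1,\ldots,1)&(2r+1,2r+1)
\end{array}
\]
In the tadpole diagram $T_r$ the node $r$ is its own neighbour. We put
$\ell_{ab}=\max(1,d_b/d_a)$ if $a\sim b$, and $\ell_{ab}=0$ otherwise.

Let $q,t$ be indeterminates. We write $(u,v)$ for the monomial $q^ut^{-v}$
and call $v$ its {\it level}. The coefficient of a monomial in $A$ is denoted
by $A[\omega]$ or $A[u,v]$, and $A^*$ is $A$ with all variables inverted.
Products over $s\in A$ run over monomials with multiplicity, and inequalities
are meant coefficientwise. Put
\[
p_a=q^{d_a}t^{-1},\quad \kappa=(H,h),\quad \{d\}=q^d-q^{-d},\quad
[d]=\{d\}/\{1\}.
\]
The deformed Cartan matrix \cite{FR} is
$C_{ab}=(p_a+p_a^{-1})\delta_{ab}-[\ell_{ab}]$. It satisfies $C^*=C$, and
$\{d_a\}C_{ab}$ is symmetric. With $e_a$ the standard basis vectors, the
equation
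\begin{equation}\label{P}
CP_a=e_a+\kappa e_{\bar a}
\end{equation}
has a unique solution $P_a=\sum_bP_{ab}e_b$. Its entries are Laurent
polynomials with non-negative coefficients, and
\begin{equation}\label{sym}
\{d_b\}P_{ab}=\{d_a\}P_{ba},\qquad P_{ab}^*=\kappa^{-1}P_{\bar ab}.
\end{equation}

We need these polynomials explicitly. For ADE, $P_{ab}$ contains one monomial
$(v,v)$ for each block $\langle v\rangle$ of $S_{ab}$ in \cite{PIL}. For $T_r$
one adds $P_{ab}$ and $P_{a\bar b}$ of $A_{2r}$. For $a,b<r$ and $k\le r$,
\[
\begin{array}{lll}
B_r:&P_{ab}=\sum_v\big((2v,v)+(4r-2-2v,2r-v)\big),&P_{rk}=\sum_{v'}(2v'-1,v'),\\[2pt]
C_r:&P_{ab}=\sum_v\big((v,v)+(2r+2-v,2r-v)\big),&P_{kr}=\sum_{v'}(v'+1,v').
\end{array}
\]
Here $v$ runs from $|a-b|+1$ to $a+b-1$ and $v'$ from $r-k+1$ to $r+k-1$, both
in steps of two. In the next table $k^{u}$ in column $v$ stands for
$(u,v)e_k$. The higher levels follow from (\ref{sym}).
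\[
\begin{array}{ll|llllll}
&v&1&2&3&4&5&6\\ \hline
G_2&P_1&1^1&2^4&1^{5,7}\\
&P_2&2^3&1^{2,4,6}&2^{5,7}\\ \hline
F_4&P_1&1^2&2^4&3^{4,6}&2^6\,4^{5,7}&1^8\,3^{6,8}&2^{8,10}\\
&P_2&2^2&1^4\,3^{2,4}&2^{4,6}\,4^{3,5}&1^6\,3^{4,6,6,8}&2^{6,8,8}\,4^{7,9}&1^{8,10}\,3^{8,8,10,10}\\
&P_3&3^1&2^3\,4^2&1^5\,3^{3,5}&2^{5,7}\,4^6&1^7\,3^{7,7,9}&2^{9,9}\,4^{8,10}\\
&P_4&4^1&3^2&2^4&1^6\,3^6&2^8\,4^7&3^{8,10}
\end{array}
\]
In all cases the monomials of $P_{ab}$ satisfy $d_b\le u\le H-d_b$ and
$1\le v\le h-1$. The lowest level of $P_a$ is $p_ae_a$.

The orders of the poles of the form factors will be governed by
\begin{equation}\label{m}
n_{ab}(\omega)=\big(t^{-1}\{d_b\}P_{ab}\big)[\omega],\qquad
m_{ab}(\omega)=\max(n_{ab}(\omega),0).
\end{equation}
These numbers are symmetric in $a,b$, and $m_{ab}(\kappa)=\delta_{\bar ab}$.

Let $\tilde C_{ba}=(P_{ab}-\kappa P_{\bar ab})/(1-\kappa^2)$ be the inverse
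of $C$, expanded in increasing levels. We define
$\langle M,M'\rangle=t^{-1}\sum_b\{d_b\}(\tilde CM)_bM_b'^*$ and denote its
constant term by $\langle M,M'\rangle_0$. Then
\begin{equation}\label{pair}
\langle CV,M\rangle=t^{-1}\sum_b\{d_b\}V_bM_b^*,\qquad
\langle M,CV\rangle=t^{-1}\sum_b\{d_b\}M_bV_b^* .
\end{equation}
If $\lev\omega\le h$, then $\langle e_a,\omega e_b\rangle_0=n_{ab}(\omega)$.
This vanishes for $\lev\omega<2$.

\sect{3}

For effective coupling $0<B<2$ the {\it physical values} of $q,t$ are given by
\[
q^ut^{-v}=e^{i\varphi(u,v)},\qquad
\varphi(u,v)=\frac{\pi Bu}{2H}+\frac{\pi(2-B)v}{2h}.
\]
In particular $\kappa=-1$. Put
\[
\sigma_b(X)=\frac{X+X^{-1}-q^{d_b}t-q^{-d_b}t^{-1}}{X+X^{-1}-p_b-p_b^{-1}},
\qquad \xi_{ab}(X)=\prod_{s\in P_{ab}}\sigma_b(Xs).
\]
The S-matrices of \cite{DOR,DGZ,CDS}, in the uniform block form of
\cite{OOTA2,FKS}, are
\begin{equation}\label{S}
S_{ab}(\theta)=\xi_{ab}(e^{-\theta})/\xi_{ab}(e^{\theta}).
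\end{equation}

A fusing $a+b\to c$ takes place when the rapidities of $b$ and $c$ exceed
that of $a$ by $i\varphi(\rho)$ and $i\varphi(\zeta)$. Here $\rho,\zeta$ are
monomials with $0<\lev\zeta<\lev\rho<h$. The bootstrap equation takes the
form
\begin{equation}\label{fus}
CV^0=e_a+\rho e_b-\zeta e_c
\end{equation}
for a vector $V^0$ of Laurent polynomials. Applying $\tilde C$ and
$\tilde C^*$ we find
\begin{equation}\label{V0}
V^0=P_a\ \text{ at levels}\le\lev\zeta,\qquad
V^0=\rho P_b^*\ \text{ at levels}\ge\lev\zeta .
\end{equation}
By (\ref{P}) the {\it annihilation} of $a$ and $\bar a$ has the same form,
with $b=\bar a$, $\rho=\kappa$, $V^0=P_a$ and no particle $c$.

A fusing $\mathfrak f=(a,b,c;\rho,\zeta)$ can be rotated and reflected:
\[
\mathfrak{rf}=(c,\bar a,b;\kappa/\zeta,\rho/\zeta),\qquad
\mathfrak{sf}=(b,a,c;\rho,\rho/\zeta).
\]
One has $\mathfrak{rs}=\mathfrak{sr}^{-1}$, and $\mathfrak r^3$ is charge
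conjugation. For ADE and $T_r$ the fusings are the solutions of (\ref{fus})
in powers of $q/t$. For the dual pairs they were listed in \cite{CDS}. Up to
rotation and reflection they are
\begin{equation}\label{list}
\begin{array}{llll}
&&\rho&\zeta\\ \hline
B_r&a+b\to(a+b)<r&(2a+2b,a+b)&(2b,b)\\
&r+r\to r-j,\ \ 0<j<r&(4j-2,2j)&(2j-1,j)\\
C_r&a+b\to(a+b)\le r&(a+b,a+b)&(b,b)\\
G_2&1+1\to2&(2,2)&(1,1)\\
&a+a\to a,\ \ a=1,2&(8,4)&(4,2)\\
F_4&4+4\to3&(2,2)&(1,1)\\
&4+3\to2&(3,3)&(2,2)\\
&4+1\to3&(8,5)&(5,3)\\
&4+4\to1&(8,6)&(4,3)\\
&1+1\to2&(4,2)&(2,1)\\
&a+a\to a,\ \ a=1,\ldots,4&(12,8)&(6,4)
\end{array}
\end{equation}
The particles $1,2,3,4$ of $F_4$ in \cite{CDS} are our $4,1,3,2$.

\sect{4}

The form factors $F_{a_1\ldots a_n}(\theta_1,\ldots,\theta_n)$ of a local
operator have to satisfy \cite{SMIR}
\begin{align}
F_{\ldots ab\ldots}(\ldots,\theta,\theta',\ldots)&=
S_{ab}(\theta-\theta')F_{\ldots ba\ldots}(\ldots,\theta',\theta,\ldots),\label{W1}\\
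F_{a_1\ldots a_n}(\theta_1+2\pi i,\theta_2,\ldots,\theta_n)&=
F_{a_2\ldots a_na_1}(\theta_2,\ldots,\theta_n,\theta_1),\label{W2}\\
-i\operatorname*{res}_{\theta'=\theta+i\pi}
F_{\bar aak_1\ldots k_n}(\theta',\theta,\theta_1,\ldots)&=
\Big(1-\prod_jS_{ak_j}(\theta-\theta_j)\Big)F_{k_1\ldots k_n}(\theta_1,\ldots).\label{kin}
\end{align}
At each fusing, with $m=m_{ab}(\rho)$, we require
\begin{equation}\label{bound}
F_{ba\ldots}(\theta+i\varphi(\rho)+\tau,\theta,\ldots)=
\Gamma\,(i/\tau)^{m}F_{c\ldots}(\theta+i\varphi(\zeta),\ldots)+O(\tau^{1-m}).
\end{equation}
For $m=1$ this is the usual bound state equation, in which $\Gamma^2$ is the
residue of $-iS_{ab}$. For $m>1$ it is the equation for the leading
singularity, as in \cite{DM,PIL}.

Let $C(y)$ be the matrix $C$ at $q=e^{y\varphi(1,0)}$,
$t^{-1}=e^{y\varphi(0,1)}$, and put
$k_b(y)=4\sinh(y\varphi(d_b,0))\sinh(y\varphi(0,1))/(y\sinh\pi y)$. The minimal
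form factor is
\[
\log\Fm_{ab}(i\pi+\vartheta)=-\int_0^\infty k_b(y)\,C(y)^{-1}_{ba}\cos(y\vartheta)\,dy .
\]
By section 2, $C(y)^{-1}_{ba}=O(e^{-y\varphi(p_b)})$. Hence
$\Fm_{ab}=\Fm_{ba}$ is holomorphic and nonzero for
$0<\operatorname{Im}\theta<2\pi$, and it is even about $i\pi$. There is the
elementary integral
$\log\sigma_b(-e^{\vartheta})=\int_0^\infty k_b(y)\cos(y\vartheta)\,dy$.
Inserting (\ref{fus}) under the integral sign therefore gives, for
$0<\operatorname{Im}\theta<\pi$,
\begin{equation}\label{minfus}
\Fm_{ak}(\theta)\Fm_{bk}(\theta+i\varphi(\rho))=
\frac{\Fm_{ck}(\theta+i\varphi(\zeta))}{\lambda_k(e^\theta)},\qquad
\lambda_k(X)=\prod_{s\in V^0_k}\sigma_k(Xs).
\end{equation}
For annihilation the right side is $1/\xi_{ak}(e^\theta)$. This identity
continues $\Fm$ meromorphically. Together with evenness it gives
$\Fm_{ab}(\theta)=S_{ab}(\theta)\Fm_{ab}(-\theta)$.

With $x_i=e^{\theta_i}$ and constants $\nu_a$, we make the ansatz
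\begin{gather}
F_{a_1\ldots a_n}=K_{a_1\ldots a_n}(x_1,\ldots,x_n)\prod_i\nu_{a_i}
\prod_{i<j}\Fm_{a_ia_j}(\theta_i-\theta_j),\qquad K=Q/D,\label{ansatz}\\
D=\prod_{i<j}(x_i+x_j)^{\delta_{\bar a_ia_j}}\prod_{\omega\ne\kappa}
\big((x_i-\omega x_j)(x_i-\omega^{-1}x_j)\big)^{m_{a_ia_j}(\omega)} .\notag
\end{gather}
For ADE this is the ansatz of \cite{OOTA1,PIL}. Equations (\ref{W1}) and
(\ref{W2}) hold as soon as $K$ is invariant under permutations of the pairs
$(a_i,x_i)$. After clearing denominators, (\ref{kin}) and (\ref{bound}) become
polynomial recursion equations for $Q$.

\sect{5}

We now define the solutions. Let $W_a$ be a vector space with one basis
vector, of degree $x_i$, for each particle $i$ of species $a$. Let $V_a$ be
further vector spaces. Consider linear maps of the following degrees:
\[
\begin{array}{ll}
\varepsilon_a:V_a\to V_a&q^{-2d_a},\\
\alpha_{ab}:V_b\to V_a\quad(a\sim b)&q^{\max(d_a,d_b)}t^{-1},\\
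\iota_a:W_a\to V_a,\quad\jmath_a:V_a\to W_a&p_a .
\end{array}
\]
Choose signs $o_{ab}=-o_{ba}$ for $a\ne b$, and $o_{rr}=1$ for $T_r$. The
potential
\[
\mathcal W=\sum_{a\sim b}o_{ab}\operatorname{tr}\varepsilon_a^{\ell_{ab}}\alpha_{ab}\alpha_{ba}
+\sum_a\operatorname{tr}\varepsilon_a\iota_a\jmath_a ,
\]
summed over ordered pairs, has degree $t^{-2}$. Its critical points are given by
\begin{equation}\label{rel}
\begin{gathered}
\varepsilon_a^{\ell_{ab}}\alpha_{ab}=\pm\alpha_{ab}\varepsilon_b^{\ell_{ba}},\qquad
\varepsilon_a\iota_a=0,\qquad\jmath_a\varepsilon_a=0,\\
\sum_{b\sim a}o_{ab}\sum_{i=0}^{\ell_{ab}-1}\varepsilon_a^i\alpha_{ab}\alpha_{ba}
\varepsilon_a^{\ell_{ab}-1-i}+\iota_a\jmath_a=0 .
\end{gathered}
\end{equation}
The minus sign occurs only for $a=b$.

The data are called {\it stable} if the image of $\iota$ generates $V$. For
fixed dimensions of the $V_a$, the stable data modulo $\prod GL(V_a)$ form a
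smooth variety $X$, which is projective over the affine quotient \cite{KING}.
Let $Z\subset X$ be the critical scheme of $\mathcal W$. The degrees define
an action of the torus $T$ with characters $q,t,x_i$. The $V_a$ become
equivariant bundles on $X$, and the cotangent bundle has the class
\begin{multline}\label{Om}
\Omega(V,W)=\sum_a\Big(p_a(W_aV_a^*+V_aW_a^*)+(q^{-2d_a}-1)V_aV_a^*\Big)\\
+\sum_{a\sim b}q^{\max(d_a,d_b)}t^{-1}V_bV_a^* .
\end{multline}
With $M=W-CV$, a direct computation and (\ref{pair}) give
\begin{equation}\label{vir}
\Omega-t^{-2}\Omega^*=t^{-1}\sum_a\{d_a\}(M_aV_a^*+V_aW_a^*)
=\langle W,W\rangle-\langle M,M\rangle .
\end{equation}

Fix $\eta\in(\mathbb C^*)^I$ and a polynomial $\psi$ in variables $y_{a,l}$,
where $a\in I$ and $l\in\mathbb Z\setminus\{0\}$. Let $\Psi(M)$ be
$\prod_a\eta_a^{\operatorname{rank}M_a}\cdot\psi$, with $y_{a,l}$ replaced by
the $l$-th power sum (Adams operation) of $M_a$. We define
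\begin{equation}\label{K}
K_{a_1\ldots a_n}=\sum_{\dim V}t^{-\dim X}\,
\chi_T\Big(X,\big(t^{2\bullet}\Lambda^\bullet\Omega,\ d\mathcal W\wedge\big)
\otimes\Psi(M)\Big).
\end{equation}
This is invariant under permutations of the pairs $(a_i,x_i)$. A more explicit
form is given in section 8.

\medskip
{\bf Theorem 1:} {\it Consider any of the theories of section 2, any $\eta$
and $\psi$, and $0<B<2$.

(a) The function (\ref{K}) equals $Q/D$, where $Q$ is a Laurent polynomial,
symmetric in the variables of each species.

(b) The functions (\ref{ansatz}) satisfy (\ref{W1}), (\ref{W2}) and
(\ref{kin}), with constants $\nu_a>0$ that do not depend on $\eta,\psi$.

(c) For all but finitely many $B$ they satisfy (\ref{bound}) at every fusing.
The constant $\Gamma$ is real, nonzero and independent of $\eta,\psi$.
Moreover $S_{ab}(i\varphi(\rho)+\tau)\sim R\,(i/\tau)^{2m-1}$ with
$\Gamma^2=|R|$.}
\medskip

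The proof is completed in section 7. Until then $q,t$ are indeterminates. We
begin with the location of the poles.

Let $\PP_a$ be the module generated by one vector of degree $p_a$ at node $a$,
killed by $\varepsilon_a$, subject to (\ref{rel}) with $\jmath=0$. We use the
following theorem of Fujita and Murakami \cite[Theorem A and its bigraded
version in \S3]{FM}, who work with the graded dual module: {\it the character
of $\PP_a$ is $P_a$.} For $T_r$ it follows from the case $A_{2r}$, because
$\varepsilon$ vanishes on $\PP_a$ and the remaining quiver with relations has
that of $A_{2r}$ as a double cover.

Every solution of (\ref{rel}) gives, at each node, a complex of
$\mathbb C[\varepsilon_a]$-modules
\begin{equation}\label{cx}
V_a\longrightarrow W_a\oplus\bigoplus_{b\sim a}
\big(\mathbb C[\varepsilon_a]\otimes V_b\big)/
(\varepsilon_a^{\ell_{ab}}\mp\varepsilon_b^{\ell_{ba}})\longrightarrow V_a .
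\end{equation}
The first map has the components $\jmath_a$ and
$\sum_i\varepsilon_a^i\otimes\alpha_{ba}\varepsilon_a^{\ell_{ab}-1-i}$. The
second has the components $\iota_a$ and $o_{ab}\alpha_{ab}$. We give both
maps the degree $p_a$. The character of the middle term minus those of the
outer terms is then $M_a$. For stable data the second map is surjective. If
no nonzero submodule is killed by $\jmath$, the first map is injective.

A module which is defined by generators and the relations (\ref{rel}) is built
level by level, each level being the cokernel of the first map. For such a
module (\ref{cx}) is exact in the middle and on the right. For $\PP_a$ it
follows from (\ref{P}) that the first map is injective except on the
one-dimensional top level.

\medskip
{\bf Proposition 1:} {\it The cokernel of $\varepsilon_b$ on $\PP_a$ has
dimension $m_{ab}(\omega)$ at node $b$ in degree $\omega/p_b$.}
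\medskip

{\sc Proof:} We have to show that $\varepsilon_b$ has maximal rank between any
two degrees. The statement is symmetric in $a,b$, by reversal of paths. It is
trivial if the exponents $u$ in each level of $P_{ab}$ differ by less than
$2d_b$. By section 2 this leaves only $d_a=d_b=1$ in $C_r$, $F_4$ and $G_2$.
There each level contains at most two values $u$ and $u+2$.

In $G_2$ the only such pair is $(5,3),(7,3)$ in $P_{11}$. As $P_{12}$ does not
contain $(2,2)$, the vector of degree $(5,3)$ must lie in the image of
$\varepsilon_1$.

In $C_r$ and $F_4$ the element $\sum_k\varepsilon_k^{2/d_k}$ is central and
kills the generator. So $\varepsilon^2=0$ at the nodes with $d=1$, which form
a chain of some length $L$, and $\varepsilon=0$ at the others. Let
$\mathcal H=\ker\varepsilon/\operatorname{im}\varepsilon$ on this chain. A
neighbour with $d=2$ contributes a free
$\mathbb C[\varepsilon]/\varepsilon^2$-module to (\ref{cx}), which has no
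homology.

Suppose that $\mathcal H$ is zero at one level and one-dimensional at the
next, as it is at levels $0,1$. By the long exact sequences of (\ref{cx}), the
$L$ levels starting with the one-dimensional one are built by the same
cokernels as an indecomposable projective module of the ordinary preprojective
algebra of $A_L$. The last of them is one-dimensional and the following level
is zero. The connecting map makes the level after that one-dimensional, and
the process repeats. Hence $\dim\mathcal H\le1$ at each node and level. If
$\varepsilon_b$ had both a kernel at $u+2$ and a cokernel at $u$, this
dimension would be at least $2$. $\square$

\medskip
{\bf Proposition 2:} {\it The sum (\ref{K}) is finite, and
\[
K\cdot\prod_{i,j=1}^n\prod_\omega(1-\omega x_i/x_j)^{m_{a_ia_j}(\omega)}
\]
is a Laurent polynomial in $q,t,x_1,\ldots,x_n$.}
\medskip

{\sc Proof:} Choose paths $\beta$ which represent homogeneous bases of the
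cokernels in Proposition 1. The matrix elements of $\jmath\beta\iota$ define a
map $\pi:Z\to E$ to an affine space. This space has $m_{a_ia_j}(\omega)$
coordinates of degree $\omega x_i/x_j$. By (\ref{rel}) and induction on the
level, the matrix elements of $\jmath\beta\iota$ for an arbitrary path are
polynomials in these coordinates on $Z$.

On $\pi^{-1}(0)$ stability thus forces $\jmath=0$. Then $V$ is a quotient of
$\bigoplus_i\PP_{a_i}$, so all closed paths have zero trace. The affine
quotient of the space of all data is generated by such traces and by the
$\jmath\beta\iota$ \cite{LP}. It is positively graded by $Nv-u$ for large $N$.
The image of $Z$ in it is a closed cone which meets the fibre over $0\in E$
only in the origin. This cone is therefore finite over $E$, and $\pi$ is
proper.

If $Z$ is not empty, $\pi(Z)$ is a closed cone and contains $0$. This bounds
$\dim V$. The cohomology sheaves of the Koszul complex in (\ref{K}) are
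coherent sheaves on $Z$. So each term of (\ref{K}) is an alternating sum of
characters of finitely generated graded $\mathbb C[E]$-modules, and Hilbert's
syzygy theorem gives the claim. $\square$

\sect{6}

Consider a fusing or an annihilation, and let $T_0\subset T$ be the subtorus
$x_2=\rho x_1$. Its fixed locus $X^0\subset X$ is smooth and consists of the
graded data. The scheme $Z^0=Z\cap X^0$ is the zero scheme of the section
$d\mathcal W$ of $\mathcal E$, the $T_0$-invariant part of $t^2\Omega$. The
invariant part of (\ref{vir}) is dual to $TX^0-\mathcal E$. The map $\pi$ sends
$Z^0$ to the fixed subspace $E_\rho\subset E$, which has dimension
$m=m_{ab}(\rho)$. In this section there are only two particles, and
$W=e_a+\rho e_b$.

A point $f\in E_\rho$ is a linear form on the cokernel of Proposition 1 in
degree $\rho/p_b$. Equivalently it is a homomorphism
$\PP_a\to\rho\PP_b^\vee$, where the dual is made a module by reversing paths.
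Let $U_f$ be its image. By (\ref{V0}), the character of $U_f$ is at most
$V^0$. The set $E^\circ$ on which it equals $V^0$ is therefore open.

We make $U_f$ a point of $Z^0$ by taking $\jmath=f$ and letting $\iota$ kill
the second basis vector of $W$. At this point the first map in (\ref{cx}) is
injective and the second is surjective. So $M$ is the character of the middle
cohomology, and $M\ge0$.

\medskip
{\bf Lemma 1:} {\it The part of $Z^0$ over $E^\circ$ is the product of
$E^\circ$ with the scheme of graded quotients $V'$ of $\zeta\PP_c$. In
K-theory $V=V^0+V'$. For annihilation the second factor is a point and
$V'=0$.}
\medskip

{\sc Proof:} A graded point of $Z$ is a quotient of $\PP_a$ at the levels
$\le\lev\rho$. For reasons of degree the only nonzero component of $\jmath$ is
its image $f$ under $\pi$. Let $\tilde U_f$ be the module generated by both
basis vectors of $W$, subject to (\ref{rel}) with this $\jmath$. The largest
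submodule killed by $\jmath$ is $N=\ker(\tilde U_f\to U_f)$. The points over
$f$ are thus the quotients of $\tilde U_f$ by graded submodules of $N$.

Apply (\ref{cx}) to $0\to N\to\tilde U_f\to U_f\to0$, with no $W$ for $N$. The
complex of $\tilde U_f$ is exact in the middle and on the right. For
$f\in E^\circ$ the complex of $U_f$ has only middle cohomology, of character
$\zeta e_c$. Hence the complex of $N$ is exact in the middle and has a
one-dimensional cokernel, in degree $\zeta p_c$ at node $c$. So $N$ is built
from a single vector by the same cokernels as $\zeta\PP_c$, and
$N\cong\zeta\PP_c$. For annihilation $N=0$.

Over $E^\circ$ the $U_f$ form vector bundles and the injective and surjective
maps split locally. The argument therefore holds in families. Finally, $E^\circ$
is open in an affine space, so its line bundles and K-classes are trivial.
$\square$

\medskip
{\bf Lemma 2:} {\it For every fusing and annihilation, $E^\circ$ is not empty.
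In particular $m=n_{ab}(\rho)>0$.}
\medskip

{\sc Proof:} Every nonzero submodule of $\PP_a$ contains the top level. So for
annihilation any $f\ne0$ is injective, and
$\PP_a\cong\kappa\PP_{\bar a}^\vee$.

Suppose that $f\in E^\circ$ for a fusing $\mathfrak f$. The dual of $f$ proves
the claim for $\mathfrak{sf}$. By the proof of Lemma 1 the kernel of $f$ is the
image of a map $\zeta\PP_c\to\PP_a\cong\kappa\PP_{\bar a}^\vee$. Its character
$P_a-V^0$ is $\zeta$ times the vector $V^0$ of $\mathfrak{rf}$, which proves the
claim for $\mathfrak{rf}$. It remains to treat ADE, $T_r$ and the list
(\ref{list}). In these cases section 2 and (\ref{V0}) show that
\begin{equation}\label{insp}
P_{ab}[\rho q^{-d_b}t^{-1}]=0,\qquad
V_c^0[\zeta q^{d_c}t]=V^0_c[\zeta q^{-d_c}t^{-1}]=0 .
\end{equation}
Let $f$ be generic and let $V^0-\delta$ be the character of $U_f$. Then
$0\le\delta\le V^0$ and $M=\zeta e_c+C\delta\ge0$. We must show $\delta=0$.

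We first count dimensions. Near $U_f$ a point of $Z$ is determined by the
functions $\jmath\beta\iota$, also to first order, because $V$ is the image of
the matrix $(\jmath\beta\beta'\iota)_{\beta,\beta'}$. So the cotangent space of
$Z$ at $U_f$ is a quotient of that of $E$. Its part of degree $1$ has
dimension $m$, since $f\mapsto U_f$ is a local section of $\pi$. Its part of
degree $t^{-2}$ is the cokernel of the derivative of our section of
$\mathcal E$. This part vanishes, because $m_{ab}(\rho t^{-2})=0$ by
(\ref{insp}) and so $E$ has no coordinate of that degree. Therefore, by
(\ref{vir}),
\[
m=\dim X^0-\operatorname{rank}\mathcal E=n_{ab}(\rho)-\langle M,M\rangle_0 .
\]
As $m\ge n_{ab}(\rho)$, we get $\langle M,M\rangle_0\le0$.

On the other hand (\ref{pair}) and (\ref{insp}) give
\begin{equation}\label{MM}
\langle M,M\rangle_0=\delta_c[\zeta p_c]+\sum_{k,u,v}M_k[u,v]\,
\big(\delta_k[u-d_k,v-1]-\delta_k[u+d_k,v-1]\big).
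\end{equation}
If $\delta\ne0$, take a monomial of $\delta$ of highest level and, at its node
$k$, of largest $u$. The term of (\ref{MM}) at $p_k$ times this monomial is
positive. We reach a contradiction once we know that no term is negative.

The term at $\zeta e_c$ is not negative, by (\ref{insp}). At any other
position, $M_k[u,v]>0$ requires
$\delta_k[u-d_k,v-1]+\delta_k[u+d_k,v+1]>0$. A negative term thus needs one of
two configurations in $V^0_k$:
\begin{itemize}
\item both $(u+d_k,v-1)$ and $(u+d_k,v+1)$ occur;
\item $(u+d_k,v-1)$ occurs at least twice, and $(u-d_k,v-1)$ occurs.
\end{itemize}
For ADE, $T_r$, $B_r$ and $C_r$ neither is possible, because $V^0$ lies on one
of the lines $u=v$, $u=2v$, $u=2v-1$. The table of section 2 shows that in
$G_2$ and $F_4$ they occur only for two fusings of $F_4$, at these $(k;u,v)$:
\[
1+1\to1:\ (3;5,4),\qquad 2+2\to2:\ (3;3,3),\ (2;4,4),\ (3;5,5),\ (3;7,5).
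\]
Up to the level of $\rho$, the character $\tilde C(W-M)$ of $U_f$ equals
$P_a-\sum_kM_kP_k$. So $M_k[u,v]>0$ implies $q^ut^{-v}P_k\le P_a$ at these
levels. In the first four positions this would require $P_a$ to contain
$(7,6)e_4$, $(5,5)e_4$, $(6,6)e_3$ and $(6,6)e_3$ respectively, and it does
not. For the last position we have $\delta_2[10,5]=\delta_4[3,1]=0$, and hence
\[
0\le M_2[8,4]+M_3[5,3]+M_4[4,2]\le\delta_3[6,4]-\delta_3[8,4].
\]
So this term is not negative either, and $\delta=0$. Finally $V^0\ne0$ implies
$m>0$. $\square$

\sect{7}

We can now compute the residues. Put
\[
g(\omega)=\frac{t^{-1}-t\omega}{1-\omega},\qquad\text{so that}\qquad
g(\omega)g(t^{-2}/\omega)=1,\quad g(p_aX)g(p_a/X)=\sigma_a(X).
\]
Consider a K-theoretic Chern root $\omega=\omega_0e^z$ on $X^0$, with
$T_0$-weight $\omega_0$. Let $\hat g(\omega)$ be $-z\,g(\omega)$ if
$\omega_0=1$, let it be $g(\omega)/z$ if $\omega_0=t^{-2}$, and let it be
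$g(\omega)$ otherwise. This defines an invertible multiplicative
characteristic class, and again $\hat g(\omega)\hat g(t^{-2}/\omega)=1$. For
$z=0$ one has $\hat g(1)=t^{-1}-t$.

\medskip
{\bf Proposition 3:} {\it For a fusing, with
$\gamma=\hat g\big(\Omega(V^0,e_a+\rho e_b)\big)$ taken at $z=0$,
\begin{multline*}
K_{abk_1\ldots k_n}(x,\rho xe^\tau,x_1,\ldots,x_n)\\
=\gamma\,\tau^{-m}\prod_j\lambda_{k_j}(x/x_j)\,
K_{ck_1\ldots k_n}(\zeta x,x_1,\ldots,x_n)+O(\tau^{1-m}).
\end{multline*}
For annihilation the same holds with $c$ omitted.}
\medskip

{\sc Proof:} On $X^0$ the complex in (\ref{K}) is the Koszul complex of our
section of $\mathcal E$, tensored with the exterior algebra of the rest of
$t^2\Omega$. Localization to $X^0$ \cite{THO} and equivariant Riemann--Roch
\cite{EG} give
\begin{equation}\label{loc}
K=\sum_{\dim V}\int_{[Z^0]^{\rm vir}}\hat g(\Omega)\operatorname{ch}\Psi(M).
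\end{equation}
Here $[Z^0]^{\rm vir}$ is the localized top Chern class of $\mathcal E$, and
$\tau$ is the equivariant parameter of $T/T_0$. The integral is the proper
push-forward to $E_\rho$, followed by $\int_{E_\rho}1=\tau^{-m}$. So the
coefficient of $\tau^{-m}$ is the multiplicity of $[E_\rho]$ in the
non-equivariant push-forward. By Lemma 2 it can be computed over $E^\circ$.

Graded data split into a part for the pair and one part for each spectator.
By Lemma 1, the part of $Z^0$ over $E^\circ$ is $E^\circ\times Z'$, where $Z'$
is the fixed scheme for the particles $c,k_1,\ldots,k_n$. Set $x=1$, and let
$V',W'$ be the bundles on $Z'$. Let $W''$ be the part of $W'$ which belongs to
the spectators. Then $V=V^0+V'$, and $M=W'-CV'$ by (\ref{fus}). Inserting this
into (\ref{Om}) we find
\begin{multline*}
\Omega(V,W)=\Omega(V^0,e_a+\rho e_b)+\Omega(V',W')\\
+\sum_kp_k(W_k''V_k^{0*}+V^0_kW_k''^*)+\Xi+t^{-2}\Xi^*,
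\end{multline*}
\[
\Xi=\sum_kV_k'^*\Big((q^{2d_k}t^{-2}+q^{-2d_k})V_k^0-
t^{-1}\sum_{l\sim k}[\ell_{kl}-1]\,V_l^0\Big).
\]
Under $\hat g$ the first summand gives $\gamma$, the third gives
$\prod_j\lambda_{k_j}$, and $\Xi+t^{-2}\Xi^*$ gives $1$.

It remains to compare the virtual classes. The class $[Z^0]^{\rm vir}$ is the
component of dimension $\dim X^0-\operatorname{rank}\mathcal E$ of
$c(\mathcal E-TX^0)\cap c_F(Z^0)$. Here $c_F$ is Fulton's canonical class,
which depends only on the scheme \cite[Example 4.2.6, Proposition 6.1,
\S14.1]{FUL}. By the decomposition above, $TX^0-\mathcal E$ differs from the
corresponding class on $Z'$ by a trivial class of rank
$n_{ab}(\rho)=m=\dim E^\circ$. Hence $[Z^0]^{\rm vir}$ restricts to
$[E^\circ]\times[Z']^{\rm vir}$. The integral over $[Z']^{\rm vir}$ is
$K_{ck_1\ldots k_n}$, by (\ref{loc}) for the full torus. $\square$

\medskip
{\sc Proof of Theorem 1:} We first compute $\gamma=\gamma_a$ for annihilation.
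Here $M=0$, and (\ref{vir}) equals $t^{-1}\{d_a\}(P_{aa}+P_{aa}^*)$. So
$\Omega-p_a(P_{aa}+P_{aa}^*)$ is invariant under
$\omega\mapsto t^{-2}/\omega$. It has even rank by (\ref{Om}); for $T_r$ one
uses that $P_{ar}$ has rank $2a$. It therefore contributes $1$ to $\hat g$,
and at the physical values
\[
\gamma_a=2i\,\frac{\sin\varphi(d_a,0)\,\sin\varphi(0,1)}{\sin\varphi(p_a)}
\prod_{s\in P_{aa},\ s\ne p_a}\sigma_a(s).
\]
In the product $\varphi(p_a)<\varphi(s)<\pi$. Thus $\gamma_a/i$ is finite and
positive for $0<B<2$, and $\gamma_a=\gamma_{\bar a}$.

At the physical values the factors with $i=j$ in Proposition 2 do not vanish,
since $0<\varphi(\omega)\le\pi$. The others give $D$, except that the two poles
at $x_j=\kappa^{\pm1}x_i$ merge. We apply Proposition 3 to both of them and use
$\xi_{\bar ak}(X/\kappa)=\xi_{ak}(1/X)$, which follows from (\ref{sym}). For
indeterminate $q,t$, the function
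\begin{multline*}
K_{\bar aak_1\ldots k_n}(x',x,x_1,\ldots)-\gamma_aK_{k_1\ldots k_n}\\
\times\Big(\frac{\kappa x}{x'-\kappa x}\prod_j\xi_{ak_j}(x/x_j)
-\frac{x/\kappa}{x'-x/\kappa}\prod_j\xi_{ak_j}(x_j/x)\Big)
\end{multline*}
then has no pole at $x'=\kappa^{\pm1}x$. None of its other denominators
vanishes identically at $x'=-x$ for physical $q,t$. So the merged pole is
simple, which proves (a). Near $x'=-xe^\tau$ we get
\[
K_{\bar aak_1\ldots k_n}=\frac{\gamma_a}{\tau}
\Big(\prod_j\xi_{ak_j}(x/x_j)-\prod_j\xi_{ak_j}(x_j/x)\Big)K_{k_1\ldots k_n}+O(1).
\]
By (\ref{S}) and (\ref{minfus}) this is (\ref{kin}), if we choose
$\nu_a^{-2}=-i\gamma_a\Fm_{\bar aa}(i\pi)$. This proves (b).

Two different monomials whose levels differ by less than $2h$ have different
physical values for all but finitely many $B$. Outside a finite set of $B$,
therefore, no other factor of $D$ coincides with the one at $\rho$, and
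$\gamma$ is finite and nonzero. Proposition 3 then specializes, and with
(\ref{minfus}) it gives (\ref{bound}), where
\[
\Gamma=i^{-m}\gamma\,\Fm_{ab}(i\varphi(\rho))\,\nu_a\nu_b/\nu_c .
\]
This is real, because $g$ is real on the unit circle and the imaginary factor
$\hat g(1)$ occurs to the net power $m$. Up to sign $\gamma$ is determined by
(\ref{vir}), which is unchanged by reflection and by conjugation. So $m$ and
$|\Gamma|$ are invariant under $\mathfrak s$ and $\mathfrak r^3$.

To relate $\Gamma$ to the S-matrix, take $\psi=1$ and generic $\eta$. Then
$F_b\ne0$, since the term $V=0$ of $K_b$ is the only one proportional to
$\eta_b$. Pair the equation
$C(P_a-V^0)=\zeta e_c+\kappa e_{\bar a}-\rho e_b$ with $\kappa e_{\bar a}$. By
(\ref{pair}) this gives $n_{b\bar a}(\kappa/\rho)=m_{\mathfrak{rf}}-1$.
Therefore
\[
F_{\bar aba}(i\pi+\tau_2,\ i\varphi(\rho)+\tau_1,\ 0)=
\frac{G(\tau_1,\tau_2)}{\tau_1^{m_{\mathfrak f}}\,\tau_2\,
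(\tau_2-\tau_1)^{m_{\mathfrak{rf}}-1}}
\]
with $G$ holomorphic near $0$. Letting first $\tau_1$ and then $\tau_2$ tend to
$0$, two applications of (\ref{bound}) give
$|G(0,0)|=|\Gamma_{\mathfrak f}\Gamma_{\mathfrak{rf}}F_b|$. On the other hand,
by (\ref{W1}) and (\ref{kin}), the residue at $\tau_2=0$ is
$i\,(S_{ab}(i\varphi(\rho)+\tau_1)-1)F_b$. Hence $S_{ab}$ has a pole of order
$m_{\mathfrak f}+m_{\mathfrak{rf}}-1$, whose leading coefficient has modulus
$|\Gamma_{\mathfrak f}\Gamma_{\mathfrak{rf}}|$.

The fusing $\mathfrak{sf}$ belongs to the same pole of $S_{ab}$. So $m$ and
$|\Gamma|$ agree on $\mathfrak{rf}$ and on
$\mathfrak{rsf}=\mathfrak{sr}^{-1}\mathfrak f$. They are thus invariant under
$\mathfrak r^2$ as well as $\mathfrak r^3$, and hence under $\mathfrak r$. This
proves (c). $\square$

\medskip
{\it Remark:} Among the dual pairs, $m>1$ occurs only for $2+2\to2$ and
$3+3\to3$ in $F_4$, where $m=2$. These are the two cubic fusing poles of
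\cite{CDS}. Every zero of $D$ in the physical strip is a pole of one of the
blocks in (\ref{S}), but in $S_{ab}$ it may be cancelled by a zero of another
block. This happens for $S_{22}$ of $F_4$ at $(8,4)$ and $(14,8)$. At the
crossed angles \cite{CDS} found on-shell diagrams whose contribution to the
S-matrix is removed by zeros.

\sect{8}

We finally describe the polynomials. For the full torus the fixed scheme in
(\ref{loc}) is the product of the schemes of graded quotients of the modules
$x_i\PP_{a_i}$. If $P_{a_i}$ has no multiplicities, these consist of reduced
points. This gives a closed formula.

\medskip
{\bf Corollary:} {\it For all particles of $B_r$, $C_r$, $G_2$ and $T_r$, and
for the particles $1,4$ of $F_4$,
\[
K_{a_1\ldots a_n}=\sum_{V^{(1)},\ldots,V^{(n)}}\Psi(W-CV)\,
\prod_\omega g(\omega)^{\Omega(V,W)[\omega]},\qquad V=\sum_ix_iV^{(i)} .
\]
Here $V^{(i)}$ runs over the characters of the graded quotients of
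$\PP_{a_i}$, and pairs $g(1)g(t^{-2})$ are replaced by $1$.}
\medskip

For the light particle of $G_2$ this sum has $7^n$ terms. The same formula
holds for $A_1$, where for $\psi=1$ it reads
\[
K=\sum_{A\subset\{1,\ldots,n\}}\eta^{n-2|A|}\prod_{i\in A,\ j\notin A}
\sigma(px_i/x_j).
\]
This is the free field expression for the exponential operators of the
sinh-Gordon model \cite{LUK,FL}. The next result extends the degree formulae of
\cite{PIL} to our solutions and counts them.

\medskip
{\bf Theorem 2:} {\it Let $0<B<2$.

(a) For $\psi=1$, $Q$ is a homogeneous polynomial with the total degree of $D$.
Its degree in $x_i$ is at most
\[
\sum_{j\ne i}\Big(\delta_{\bar a_ia_j}+2\sum_{\omega\ne\kappa}m_{a_ia_j}(\omega)\Big),
\]
with equality for generic $\eta$. If some of the rapidities are shifted
together to $\pm\infty$, then $F$ tends to the product of the form factors of
the two groups.

(b) For $\eta$ outside a countable union of hypersurfaces, the map
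$\psi\mapsto F$ is injective. If $\psi$ is homogeneous of weight $s$, where
$y_{a,l}$ has weight $l$, then $F$ has spin $s$.}
\medskip

{\sc Proof:} Use (\ref{loc}) for the full torus. For $i\ne j$ the parts of
$\Omega$ proportional to $x_i/x_j$ and to $x_j/x_i$ have equal rank, and
$g(0)g(\infty)=1$. So for $\psi=1$ the function $K$ factorizes when a group of
the $x_i$ is scaled to $0$ or $\infty$. This is a statement about the extreme
coefficients of the Laurent polynomial in Proposition 2, and it survives
specialization of $q,t$. It shows that $Q$ is a polynomial and bounds its
partial degrees. Also $\Fm\to1$ at real infinity, so $F$ factorizes. A common
rescaling of the $x_i$ acts trivially on $X$ and rescales $M$. This gives the
total degree and the spin.

The matrix $C$ is invertible at $q=t=1$. So $K/\prod_i\eta_{a_i}$ is a
polynomial in the $r$ independent variables
$\prod_b\eta_b^{-C_{ba}(1,1)}$. Its constant term comes from $V=0$ and equals
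$\psi$, evaluated on the power sums of the $x_i$ of each species. For $\psi=1$
this shows that the degree bound is attained.

Finitely many linearly independent $\psi$ give linearly independent constant
terms, once there are enough particles of each species. Some minor of the
matrix of coefficients of the corresponding $Q$ is then a nonzero function of
$\eta$. This proves (b). $\square$

\medskip
The polynomials $\psi$ form the Fock space of $r$ free bosons with both
chiralities. This is the expected space of descendants of an exponential
operator, and the solutions with $\psi=1$ have the cluster property expected of
the exponential operators themselves. Their identification with these
operators is suggested by the case $A_r$ \cite{LUK,AL}, but it is not proved
here.

\end{document}
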